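\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{H\!H}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{eg}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On the modular group algebras of finite $p$-groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

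\begin{abstract}
Let $p$ be an odd prime. We show that a finite $p$-group of class two
is determined up to isoclinism by its group algebra over $\bF_p$. It is
determined up to isomorphism if it has no conjugacy class of length $p$,
and also under a condition on power maps which extends a theorem of
Sandling. The proofs use the components of the Connes operator in the
centraliser decomposition of Hochschild homology.
\end{abstract}

\maketitle

\section{Introduction}

The modular isomorphism problem asks whether a finite $p$-group $G$ is
determined by the algebra $\bF_pG$. Garc\'ia-Lucas, Margolis and del
R\'io~\cite{GMR} found counterexamples of class three for $p=2$. The case
of nilpotency class two is a long-standing part of the problem; see the
surveys of Sandling~\cite{S1} and Margolis~\cite{Ma}. The basic invariant
of a group of class two is its commutator map
\[ b\colon G/Z(G)\times G/Z(G)\to G'. \]
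Two groups are \emph{isoclinic}, in the sense of Hall~\cite{Ha}, if there
are isomorphisms of their central quotients and of their derived
subgroups which match their commutator maps.

The radical filtration of $\bF_pG$ gives access to $b$ modulo $p$. The
difficulty is that $G'$ may have any exponent, while $\bF_pG$ is killed
by $p$. Our main result is that for $p$ odd the whole of $b$ can be
recovered.

\begin{theorem}\label{th:main}
Let $p$ be an odd prime, let $G$ be a finite $p$-group of class at most
two, and let $H$ be a group with $\bF_pH\cong\bF_pG$. Then $H$ has class
at most two, and the following hold.
\begin{enumerate}
\item[\rm (i)] The groups $G$ and $H$ are isoclinic.
\item[\rm (ii)] The isoclinism may be chosen so that the isomorphism
$H'\to G'$ extends to an isomorphism $Z(H)\to Z(G)$.
\item[\rm (iii)] If $G$ has no conjugacy class of length $p$, then
$G\cong H$.
\item[\rm (iv)] Let $p^e$ be the exponent of $G'$. Suppose that for
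$2\le i\le e$ and $g\in G$,
\[ g^{p^{i-1}}\in Z(G)\quad\text{implies}\quad g^{p^i}\in Z(G)^{p^i}. \]
Then $G\cong H$.
\end{enumerate}
\end{theorem}

The assertion about the class of $H$ is known (Bagi\'nski and
Konovalov~\cite{BK}), and is recalled in Lemma~\ref{le:standard}.
Part (i) is Theorem~\ref{th:isoclinic}, part (ii) is
Proposition~\ref{pr:psi}, and parts (iii) and (iv) are
Theorem~\ref{th:iso}. Since $|G|=|H|$, part (i) implies that $G$ and $H$
have the same number of conjugacy classes of each length, and the same
number of irreducible complex characters of each degree.

The closest earlier results known to us are as follows. Groups of class
two are determined by their group algebras over $\bF_p$ if they have
exponent $p$ (Passi and Sehgal~\cite{PS}), if they have elementary abelian
derived subgroup (Sandling~\cite{S2}), if they have two generators (Broche
and del R\'io~\cite{BR}), or if they have cyclic centre (Garc\'ia-Lucas and
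Margolis~\cite{GM}). Theorem~\ref{th:main} puts no bound on the exponent
of $G'$, the number of generators, or the rank of the centre. The case
$e=1$ of part (iv) is Sandling's theorem for odd $p$. We do not solve the
isomorphism problem for all groups of class two. We say nothing about
$p=2$, and for groups which satisfy neither of the hypotheses in (iii) and
(iv) we obtain only (i) and (ii).

The method starts from the description by Benson, Kessar and
Linckelmann~\cite{BKL}, based on work of Burghelea~\cite{Bu}, of the BV
operator and its dual, the Connes operator. On the summand of the
centraliser decomposition indexed by $x$, these operators come from
multiplication by the central element $x$ of $C_G(x)$. In particular they
vanish for $x=1$. We apply this as follows. A unit in a modular group
algebra can be lifted to $p$-adic coefficients, where it has a logarithmic
derivative in $\HH_1$. A change of lift alters the derivative by $p$ times
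a value of the Connes operator. So the component indexed by $x$ is well
defined modulo $px$, and the component indexed by $1$ is well defined
exactly. This gives invariants of units in characteristic $p$ which are
not killed by $p$.

On the way we obtain the following rigidity statements, proved as
Theorems~\ref{th:theta} and~\ref{th:rigid}. A \emph{group basis} is a
group of units of augmentation one which is a basis of the algebra. For a
normal subgroup $N$, we write $I(N)$ for the ideal generated by the
elements $n-1$, $n\in N$, in whichever group algebra is under discussion.

\begin{theorem}
Let $p$ be odd, let $G$ be a finite $p$-group of class at most two, and
let $H$ be a group basis of $\bF_pG$. Let $E=\{c\in G'\mid c^p=1\}$. Then
$H'$ and $G'$ embed in $\bF_pG/I(E)^2$ with the same image. If $G$ has no
conjugacy class of length $p$, then $H$ and $G$ have the same image in
$\bF_p[G/Z(G)]$.
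\end{theorem}

Our use of $p$-adic logarithms follows Oliver~\cite{Ol}. The square root
argument at the end of Section~\ref{se:adjoint} is a standard device in
the theory of hermitian forms; see for example~\cite{QSS}.

\section{The Connes operator and the map $\ell$}\label{se:ell}

Throughout the paper, $p$ is an odd prime, $k$ is an algebraic closure of
$\bF_p$, and $\cO=W(k)$ is its ring of Witt vectors, with field of
fractions $K$. If $X$ is a finite $p$-group and $R$ is one of $\bF_p$,
$k$, $\bZ_p$, $\cO$, then $V(RX)$ denotes the group of elements of
augmentation one in $RX$. For a finite abelian $p$-group $A$, we write
$A[p^i]$ for the subgroup of elements of order dividing $p^i$, and we
regard $A$ as a subgroup of $A_\cO=A\otimes_\bZ\cO$. Abelian groups are
written additively when they serve as coefficients, and multiplicatively
inside group algebras.

Let $A$ be a finite abelian $p$-group. The centraliser decomposition in
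degree one is
\[ \HH_1(\cO A)=\bigoplus_{x\in A}H_1(A,\cO)=A\otimes_\bZ\cO A. \]
By \cite[Section 2]{BKL}, or dually \cite[Theorem 1.1\,(ix)]{BKL}, the
Connes operator from degree zero to degree one is the $\cO$-linear map
\[ d\colon\cO A\to A\otimes\cO A,\qquad d(x)=x\otimes x\quad(x\in A). \]
This is a derivation. For a unit $u$ of $\cO A$ we define elements
$a_x(u)\in A_\cO$ by
\[ \dlog u=u^{-1}du=\sum_{x\in A}a_x(u)\otimes x. \]
Each $a_x$ is a group homomorphism, and takes values in $A$ on the units
of $\bZ_pA$. Two lifts of a unit of $kA$ differ by a factor $\exp(pw)$
with $w=\sum_x w_xx\in\cO A$. We have $\dlog\exp(pw)=p\,dw$, that is,
\begin{equation}\label{eq:lift}
a_x(\exp(pw))=w_x\cdot px.
\end{equation}
The right hand side is zero if $x$ is the identity element, so we may make
the following definition.

\begin{defn}
For $u\in V(kA)$ we set $\ell(u)=a_1(\tilde u)\in A_\cO$, where
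$\tilde u\in V(\cO A)$ is any lift of $u$.
\end{defn}

The map $\ell$ is a homomorphism. It sends $V(\bF_pA)$ to $A$, and is the
identity on $A$. It is compatible with inclusions of subgroups, though not
in general with passage to quotients.

The next lemma is the formula for the differential of the integral
logarithm of Oliver and Taylor; compare \cite[Chapter 6]{Ol}
and~\cite{CPT}.

\begin{lemma}\label{le:frobenius}
For $u\in V(\bZ_pA)$ and $x\in A$ we have
\[ a_x(u)-\sum_{y^p=x}a_y(u)\in\langle x\rangle. \]
\end{lemma}

\begin{proof}
Define $\phi$ on $A\otimes\bZ_pA$ by $\phi(a\otimes y)=a\otimes y^p$. We
must show that $(1-\phi)\dlog u$ lies in $d(\bZ_pA)$. Choose $N$ with
$p^NA=0$, a surjection $\tilde A=(\bZ/p^{N+1})^s\to A$, and a lift
$\tilde u\in V(\bZ_p\tilde A)$ of $u$. Let $\Phi$ be the ring endomorphism
of $\bZ_p\tilde A$ induced by $y\mapsto y^p$. Then
$\dlog\Phi(\tilde u)=p\,\phi(\dlog\tilde u)$. Since
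$\tilde u^p\equiv\Phi(\tilde u)$ modulo $p$, we have
$\tilde u^p=\Phi(\tilde u)\exp(pw)$ for some $w\in\bZ_p\tilde A$. Applying
$\dlog$ shows that $(1-\phi)\dlog\tilde u-dw$ is killed by $p$. It
therefore lies in $p^N\tilde A\otimes\bZ_p\tilde A$, and its image in
$A\otimes\bZ_pA$ is zero.
\end{proof}

\begin{lemma}\label{le:tangent}
Suppose that $A=A[p^i]$ with $i\ge1$, and let
$u=\sum_x u_xx\in V(\bF_pA)$. Then
\[ \ell(u)\equiv\sum_{x}u_x\cdot x\pmod{A[p^{i-1}]}, \]
where the sum is taken in the elementary abelian group $A/A[p^{i-1}]$.
\end{lemma}

\begin{proof}
Choose a lift $\tilde u\in V(\bZ_pA)$, and set
$S_j=\sum_{x\in A[p^j]}a_x(\tilde u)$. Summing Lemma~\ref{le:frobenius}
over $x\in A[p^j]$ gives $S_j-S_{j+1}\in A[p^j]$. Hence
$\ell(u)=S_0$ is congruent to $S_i$ modulo $A[p^{i-1}]$. Applying the
augmentation to the second tensor factor of $\tilde u^{-1}d\tilde u$ gives
$S_i=\sum_x\tilde u_x\cdot x$.
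\end{proof}

On centres we shall need a variant of $\ell$ which is compatible with
certain quotients.

\begin{lemma}\label{le:r}
Let $Z$ be a finite abelian $p$-group. There is a homomorphism
$r\colon V(\bF_pZ)\to Z$ which is the identity on $Z$ and has the
following properties.
\begin{enumerate}
\item[\rm (i)] It is trivial on $1+I(Z[p])^2$.
\item[\rm (ii)] Let $i\ge1$ and $w\in V(\bF_pZ)$. Suppose that the image
of $w$ in $\bF_p[Z/Z^{p^i}]$ has the form $\sum_s w_ss$, where $s$ runs
over the elements of order dividing $p$. Then the image of $r(w)$ in
$Z/Z^{p^i}$ is $\prod_s s^{w_s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z$ as a product of cyclic groups. Define each component of $r$ by
projecting to the group algebra of a cyclic factor and applying $\ell$.
The hypotheses in (i) and (ii) pass to the factors, and the conclusions
can be checked there. So we may assume that $Z$ is cyclic of order
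$p^n>1$ and that $r=\ell$.

Choose a lift $\tilde w\in V(\bZ_pZ)$, and set
$T_j=\sum_{x\in Z^{p^j}}a_x(\tilde w)$ for $0\le j\le n$. For $j<n$, the
elements whose $p$th power lies in $Z^{p^{j+1}}$ form the subgroup
$Z^{p^j}$. So Lemma~\ref{le:frobenius} gives $T_{j+1}\equiv T_j$ modulo
$p^{j+1}Z$. As $T_n=\ell(w)$, we obtain
\[ \ell(w)\equiv T_j\pmod{p^{j+1}Z}\qquad(0\le j\le n). \]

For (i), take $\tilde w=1+(z-1)^2y$ with $z$ of order $p$. Then
$\dlog\tilde w$ is a multiple of $z-1$, so $T_{n-1}=0$, and hence
$\ell(w)=0$. For (ii), we may assume that $i\le n$. The image of $T_i$ in
$Z/Z^{p^i}$ is $\ell(\sum_sw_ss)$. Now apply Lemma~\ref{le:tangent} to the
subgroup of order $p$ in $Z/Z^{p^i}$.
\end{proof}

The following lemma is the reason for extending scalars from $\bF_p$ to
$k$.

\begin{lemma}\label{le:cyclic}
The group $V(kA)$ is generated by its subgroups $V(k\langle y\rangle)$,
$y\in A$.
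\end{lemma}

\begin{proof}
Multiplication $\prod_yV(k\langle y\rangle)\to V(kA)$ is a homomorphism of
smooth connected algebraic groups. Its differential at the identity is the
sum map on augmentation ideals, which is surjective. So its image is a
closed subgroup of full dimension.
\end{proof}

\section{The pairings $\beta_x$}\label{se:beta}

In this section $G$ is a finite $p$-group of class at most two, $C=G'$,
$E=C[p]$, and $Z$ is any central subgroup containing $C$. We set $A=G/Z$,
and use a bar for images in $A$ and in its group algebras. We write
$[g,h]=ghg^{-1}h^{-1}$, and $b\colon A\times A\to C$ for the commutator
map. We extend $b$ bilinearly over $\cO$ and over $\cO A$. For $u$,
$v\in V(\cO G)$ we set
\[ \{u,v\}=b(\dlog\bar u,\dlog\bar v)=\sum_{x\in A}\{u,v\}_x\otimes x
\ \in\ C\otimes\cO A. \]
Each $\{u,v\}_x\in C_\cO$ is a homomorphism in $u$ and in $v$.

Let $J$ be the ideal $I(C)$ of $\cO G$. The augmentation ideal of $\cO C$
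modulo its square is $C_\cO$. Applying this on each coset of $C$ gives a
homomorphism of $\cO G$-bimodules
\[ \Omega\colon J\to C\otimes\cO A,\qquad
\Omega((c-1)g)=c\otimes\bar g, \]
which vanishes on $J^2$.

\begin{lemma}\label{le:Omega}
For $u$, $v\in V(\cO G)$ we have $\Omega([u,v]-1)=\{u,v\}$.
\end{lemma}

\begin{proof}
Write $u=\sum u_gg$ and $v=\sum v_hh$. Then
$uv-vu=\sum u_gv_h([g,h]-1)hg$, and $\Omega$ sends this to
$b(d\bar u,d\bar v)$. Now use $[u,v]-1=(uv-vu)u^{-1}v^{-1}$.
\end{proof}

We recall a standard fact; see \cite[Chapter 2]{Ol}. For a finite
$p$-group $X$ the logarithm converges on $1+\rad(\cO X)$, and the
composite
\begin{equation}\label{eq:log}
1+\rad(\cO X)\xrightarrow{\ \log\ }KX\to KX/[KX,KX]
\end{equation}
is a homomorphism. Indeed, in every representation the trace of $\log w$
is the logarithm of the determinant of $w$. The target is abelian and
torsion free, so this map kills commutators and elements of finite order.

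The next theorem says that certain components of $\{u,v\}$ are controlled
by the reduction of $[u,v]$ modulo $p$, although they need not be killed
by $p$.

\begin{theorem}\label{th:key}
Let $D\le C$, $c\in C$ and $u$, $v\in V(\cO G)$. Suppose that the image of
$[u,v]$ in $kG$ is congruent to $c$ modulo $I(D)+I(E)^2$. Then
\[ \{u,v\}_1\in c+D_\cO,\qquad
\{u,v\}_x\in D_\cO+b(px,A)_\cO\quad(x\ne1). \]
\end{theorem}

\begin{proof}
Replacing $G$ and $Z$ by $G/D$ and $Z/D$ leaves $A$ unchanged, and sends
$E$ into $(C/D)[p]$. So we may assume that $D=1$.

Set $w=c^{-1}[u,v]$. Then $w=1+py+s$ with $y\in\cO G$ and $s\in I(E)^2$.
Both $w-1$ and $s$ lie in $J$, and $\cO G/J$ is torsion free, so $y\in J$.
Set
\[ y'=\tfrac1p\log(1+py)=y-\tfrac p2y^2+\cdots. \]
Then $y'\in J$ and $y'\equiv y$ modulo $J^2$. As $s\in J^2$,
Lemma~\ref{le:Omega} gives
\[ \{u,v\}=c\otimes1+\Omega(w-1)=c\otimes1+p\,\Omega(y'). \]

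The elements $w$ and $1+py$ have the same image in $\cO[G/E]$. This image
is the product of a group element and a commutator, so it is killed
by~\eqref{eq:log} for $X=G/E$. Thus the image of $y'$ in $\cO[G/E]$ has
coefficient sum zero on each conjugacy class. It follows that $y'$ is the
sum of an element of $I(E)$ and an $\cO$-linear combination of elements
\[ hgh^{-1}-g=([h,g]-1)g\qquad(g,h\in G). \]
The map $p\,\Omega$ vanishes on $I(E)$, and sends the displayed element to
$b(\bar h,p\bar g)\otimes\bar g$. Hence the coefficient of $x$ in
$p\,\Omega(y')$ lies in $b(px,A)_\cO$, which is zero when $x$ is the
identity.
\end{proof}

\begin{defn}
Let $x\in A$. Set $t_x=p^{m-1}$ if $x$ has order $p^m>1$, and $t_1=1$. For
$u$, $v\in V(kG)$ with lifts $\tilde u$, $\tilde v\in V(\cO G)$, we define
\[ \beta_x(u,v)=t_x\{\tilde u,\tilde v\}_x\in C_\cO. \]
\end{defn}

The integer $t_x$ kills $b(px,A)$. So Theorem~\ref{th:key}, applied with
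one argument congruent to $1$ modulo $p$, shows that $\beta_x$ does not
depend on the lifts. It is a homomorphism in each variable, and takes
values in $C$ if $u$, $v\in V(\bF_pG)$. It depends only on $\bar u$,
$\bar v\in V(kA)$, because a unit with trivial image in $kA$ has a lift
with trivial image in $\cO A$. For $g\in G$ we have
$\dlog\bar g=\bar g\otimes1$. Hence, for any lift $\tilde u\in V(\cO A)$
of $\bar u$,
\begin{equation}\label{eq:betag}
\beta_x(u,g)=b(t_xa_x(\tilde u),\bar g),\qquad\text{and in particular}
\qquad\beta_1(u,g)=b(\ell(\bar u),\bar g).
\end{equation}
Here $t_xa_x(\tilde u)$ is independent of the lift by~\eqref{eq:lift}.

\begin{prop}\label{pr:nearly}
Let $u$, $v\in V(kG)$, and suppose that $\bar v$ lies in the group algebra
of $A[p^i]$, where $i\ge1$. Then
\[ p^{i-1}\bigl(\beta_1(u,v)-b(\ell(\bar u),\ell(\bar v))\bigr)=0. \]
\end{prop}

\begin{proof}
The left hand side is a homomorphism in each of $\bar u$ and $\bar v$. By
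Lemma~\ref{le:cyclic} we may assume that $\bar u\in V(k\langle y\rangle)$
and $\bar v\in V(k\langle z\rangle)$, with $y\in A$ and $z\in A[p^i]$.
Choose lifts in $\cO\langle y\rangle$ and $\cO\langle z\rangle$. Their
logarithmic derivatives have the form $y\otimes q$ and $z\otimes q'$, with
$q\in\cO\langle y\rangle$ and $q'\in\cO\langle z\rangle$. Then
\[ \beta_1(u,v)-b(\ell(\bar u),\ell(\bar v))
=b(y,z)\otimes\sum_{x\ne1}q_x\,q'_{x^{-1}}. \]
If $\langle y\rangle\cap\langle z\rangle$ is trivial, the sum is zero.
Otherwise this intersection contains $p^{i-1}z$, since that element has
order at most $p$. In this case $p^{i-1}b(y,z)=0$.
\end{proof}

\section{The derived subgroup of a group basis}\label{se:theta}

An isomorphism $\bF_pH\cong\bF_pG$ preserves augmentations, since the
algebras are local. So it identifies $H$ with a group basis of $\bF_pG$.
From now until the end of Section~\ref{se:power} we work under the
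following hypothesis.

\begin{hyp}\label{hyp}
The group $G$ is a finite $p$-group of class at most two, $Z=Z(G)$, and
$C$, $E$, $A$, $b$ are as in Section~\ref{se:beta}. The group $H$ is a
group basis of $\bF_pG$, and $B=H/Z(H)$.
\end{hyp}

For any coefficient ring $R$, let $\zeta\colon RG\to RZ$ be the linear map
which fixes $Z$ and kills $G\setminus Z$. It is $RZ$-linear and vanishes
on $[RG,RG]$. The following facts are well known; see~\cite{S1,BK}.

\begin{lemma}\label{le:standard}
The map $\zeta$ restricts to an algebra isomorphism
$\bF_pZ(H)\to\bF_pZ$. The group $H$ has class at most two, and
$I(H')=I(C)$ and $I(Z(H))=I(Z)$. In particular $|H'|=|C|$, and $B$ is a
group basis of $\bF_pA$.
\end{lemma}

\begin{proof}
Both $I(H')$ and $I(C)$ are the ideal generated by $[\bF_pG,\bF_pG]$. The
sums over the non-central classes span an ideal of the centre of $\bF_pG$,
complementary to $\bF_pZ$. This ideal is the intersection of the centre
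with $[\bF_pG,\bF_pG]$, so it is the same for $G$ and for $H$. This proves
the first statement.

The image of the centre in $\bF_pG/I(C)$ is the group algebra of $Z/C$,
and also that of $Z(H)H'/H'$. Hence $|Z(H)\cap H'|=|C|=|H'|$, so
$H'\le Z(H)$. Finally, the non-central class sums lie in $I(C)=I(H')$.
Therefore $I(Z)$ and $I(Z(H))$ are both generated by the radical of the
centre.
\end{proof}

\begin{theorem}\label{th:theta}
For each $c\in H'$ there is a unique $\theta(c)\in C$ such that
$c\equiv\theta(c)$ modulo $I(E)^2$. The map $\theta\colon H'\to C$ is an
isomorphism. Moreover, $\zeta(c)\equiv\theta(c)$ modulo the ideal $I(E)^2$
of $\bF_pZ$.
\end{theorem}

\begin{proof}
An element of $C$ congruent to $1$ modulo $I(E)^2$ lies in $E$. Since
$\bF_pG$ is free over $\bF_pE$, the same congruence holds in $\bF_pE$, and
since $E$ is elementary abelian, the element is trivial. This proves
uniqueness.

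For existence we may assume that $c=[u,v]$ with $u$, $v\in H$. The class
of a non-central element $g\in G$ is the coset $[G,g]g$. So its sum is
divisible by $1+z+\dots+z^{p-1}=(z-1)^{p-1}$ for some $z\in E$, and it
lies in $I(E)^2$ because $p\ge3$. As $c$ is central, it follows that
$c\equiv\zeta(c)$ modulo $I(E)^2$.

In $\bZ_pG$, the ideal $I(E)^2$ is generated by central elements
$\gamma_1,\dots,\gamma_s$ of the form $(z-1)(z'-1)$ with $z$, $z'\in E$.
For $z\in E$ we have $(z-1)^p\in p(z-1)\bZ_pE$. Hence
\[ \gamma_j^n\in p^{2m}\gamma_j\bZ_pE,\qquad
m=\lfloor(n-1)/(p-1)\rfloor, \]
while $n!$ has $p$-adic valuation at most $m$. So $\log$ maps
$1+\gamma_j\bZ_pG$ into $\gamma_j\bZ_pG$, and $\exp$ converges on
$\gamma_j\bZ_pZ$ with values in $1+\gamma_j\bZ_pZ$. The same holds for
$\gamma_0=p$.

Choose lifts $\tilde u$, $\tilde v\in V(\bZ_pG)$ of $u$, $v$, and a lift
$c_0\in V(\bZ_pZ)$ of $\zeta(c)$. For ideals $\mathfrak a$, $\mathfrak b$
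in the radical we have
$1+\mathfrak a+\mathfrak b=(1+\mathfrak a)(1+\mathfrak b)$. So we may
write
\[ [\tilde u,\tilde v]=c_0w_0w_1\cdots w_s,\qquad
w_j\in1+\gamma_j\bZ_pG. \]
By~\eqref{eq:log} we have $\log c_0+\sum_j\zeta(\log w_j)=0$, where
$\zeta(\log w_j)\in\gamma_j\bZ_pZ$. Thus
\[ y=c_0\prod_{j=0}^s\exp\bigl(\zeta(\log w_j)\bigr)\in1+\rad(\bZ_pZ) \]
satisfies $\log y=0$, and its image in $\bF_pG$ is congruent to $c$ modulo
$I(E)^2$.

We now use Higman's argument for torsion units. Every character of $Z$
takes $y$ to a root of unity of $p$-power order. By Fourier inversion the
coefficients of $y$ lie in $\bZ_p\cap\bZ[1/p,\mu_{p^\infty}]$. This ring
is $\bZ$, since $p$ is totally ramified in $\bQ(\mu_{p^\infty})$. By
Parseval's formula the sum of the squares of the coefficients is $1$. So
$y\in Z$. Since $c\equiv1$ modulo $I(C)$, we have $y\in C$, and we set
$\theta(c)=y$.

Uniqueness shows that $\theta$ is a homomorphism. We have
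\[ I(C)=I(H')\subseteq I(\theta(H'))+I(C)^2, \]
and $I(C)$ is nilpotent, so $\theta(H')=C$. As $|H'|=|C|$, the map
$\theta$ is bijective. The last statement follows by applying $\zeta$ to
the congruence $c\equiv\theta(c)$.
\end{proof}

\begin{lemma}\label{le:layers}
Let $i\ge1$, and let $v\in H$ with $v^{p^i}\in Z(H)$. Then $\bar v$ lies
in the group algebra of $A[p^i]$.
\end{lemma}

\begin{proof}
Set $D=C[p^i]$. We have $[v,H]\le H'[p^i]$ and $E\le D$. By
Theorem~\ref{th:theta}, the elements of $[v,H]$ are congruent to $1$
modulo $I(D)$. So the image of $v$ in $\bF_p[G/D]$ is central. The
non-central class sums of $G/D$ map to zero in $\bF_pA$. An element $gD$
is central if and only if $[g,G]\le D$, that is, if and only if
$\bar g\in A[p^i]$.
\end{proof}

\section{The adjoint of $\ell$}\label{se:adjoint}

We write $b_H\colon B\times B\to C$ for the commutator map of $H$ followed
by $\theta$. Both $b$ and $b_H$ are alternating with trivial radical.
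Theorems~\ref{th:key} and~\ref{th:theta} give
\begin{equation}\label{eq:betaH}
\beta_1(u,v)=b_H(\bar u,\bar v)\qquad(u,v\in H).
\end{equation}
The pairings $\beta_x$ were defined using the basis $G$. The next
proposition expresses them in terms of the commutator map of $H$.

\begin{prop}\label{pr:adjoint}
Let $x\in A$ and $v\in V(\bF_pG)$. There is a unique $\lambda_x(v)\in B$
such that
\[ \beta_x(u,v)=b_H(\bar u,\lambda_x(v))\qquad\text{for all }u\in H. \]
\end{prop}

\begin{proof}
Uniqueness holds because $b_H$ has trivial radical. For existence, apply
Lemma~\ref{le:cyclic} to $kB=kA$. This gives elements $h_j\in H$ and
$v_j\in V(k\langle h_j\rangle)$ with $\bar v=\prod_j\bar v_j$. Choose a
$\bZ_p$-linear retraction $\cO\to\bZ_p$, and let $\rho\colon C_\cO\to C$
be the induced map. For $u\in H$ we have $\beta_x(u,v)\in C$, and so
\[ \beta_x(u,v)=\sum_j\rho\,\beta_x(u,v_j). \]

Fix $j$. Given $u\in H$, set $c=[u,h_j]$ and $D=\langle\theta(c)\rangle$.
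Then $u$ commutes with $v_j$ modulo $(c-1)kG$. By Theorem~\ref{th:theta}
this ideal is contained in $I(D)+I(E)^2$. So Theorem~\ref{th:key} gives
$\beta_x(u,v_j)\in D_\cO$, and hence
\[ \rho\,\beta_x(u,v_j)\in\langle b_H(\bar u,\bar h_j)\rangle
\qquad(u\in H). \]
It follows that the homomorphism $u\mapsto\rho\,\beta_x(u,v_j)$ is the
composite of $u\mapsto b_H(\bar u,\bar h_j)$ with an endomorphism of the
group $M=b_H(B,\bar h_j)$. This endomorphism sends each element of $M$ to
a multiple of itself.

Such an endomorphism is multiplication by a single integer $n_j$. To see
this, take a basis $m_1,\dots,m_s$ of $M$ with $m_1$ of maximal order, and
compare the images of $m_1$, $m_t$ and $m_1+m_t$. We may therefore take
$\lambda_x(v)=\sum_jn_j\bar h_j$.
\end{proof}

Since $B\le V(\bF_pA)$, the map $\ell$ restricts to a homomorphism
$B\to A$, which we also call $\ell$.

\begin{theorem}\label{th:isoclinic}
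There is an isomorphism $f\colon B\to A$ such that
\[ b(f(u),f(v))=b_H(u,v)\qquad(u,v\in B), \]
and such that $f(v)\equiv\ell(v)$ modulo $A[p^{i-1}]$ whenever $i\ge1$ and
$v\in B[p^i]$. In particular, $(f,\theta)$ is an isoclinism from $H$ to
$G$.
\end{theorem}

\begin{proof}
By the uniqueness in Proposition~\ref{pr:adjoint}, the map
$g\mapsto\lambda_1(g)$ induces a homomorphism $\lambda\colon A\to B$.
By~\eqref{eq:betag} it satisfies $b(\ell(u),a)=b_H(u,\lambda(a))$ for
$u\in B$ and $a\in A$. Set $\sigma=\lambda\circ\ell$. Then
\begin{equation}\label{eq:sigma}
b(\ell(u),\ell(v))=b_H(u,\sigma(v))\qquad(u,v\in B).
\end{equation}
The left hand side is antisymmetric, so
$b_H(u,\sigma(v))=b_H(\sigma(u),v)$.

Let $v\in B[p^i]$. By Lemma~\ref{le:layers} we may apply
Proposition~\ref{pr:nearly}. Together with~\eqref{eq:betaH}
and~\eqref{eq:sigma}, it gives $b_H(u,p^{i-1}(\sigma(v)-v))=0$ for all
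$u\in B$. Thus
\begin{equation}\label{eq:unipotent}
(\sigma-1)B[p^i]\le B[p^{i-1}]\qquad(i\ge1).
\end{equation}
So $\sigma$ is an automorphism of $B$ of $p$-power order. Hence
$\ell\colon B\to A$ is injective, and it is bijective because $|B|=|A|$.

As $p$ is odd, there is $m\ge0$ with $\sigma^{2m+1}=1$. Set
$f=\ell\circ\sigma^m$. Then
\[ b(f(u),f(v))=b_H(\sigma^m(u),\sigma^{m+1}(v))
=b_H(u,\sigma^{2m+1}(v))=b_H(u,v). \]
The congruence between $f$ and $\ell$ follows from~\eqref{eq:unipotent}.
\end{proof}

\section{Groups with no class of length $p$}

So far only the summand indexed by the identity has been needed. We now
use the other summands.

\begin{theorem}\label{th:rigid}
Suppose that $G$ has no conjugacy class of length $p$. Then $B=A$ as
subgroups of $V(\bF_pA)$, and $b_H=b$.
\end{theorem}

\begin{proof}
The class of $h\in H$ has length $|b_H(B,\bar h)|$. So by
Theorem~\ref{th:isoclinic}, $H$ has no class of length $p$ either. We
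prove the following statement by downward induction on $m\ge0$.

\smallskip
$(*_m)$ \emph{Every $u\in B$ has a lift $\tilde u\in V(\bZ_pA)$ such that
$a_x(\tilde u)=0$ for all $x\in A$ of order greater than $p^m$.}
\smallskip

This is trivial for large $m$. Suppose that it holds for some $m\ge1$, and
choose such lifts. Let $x\in A$ have order $p^m$, and set $s=p^{m-1}x$.
The $p$th roots of $x$ have order $p^{m+1}$, so Lemma~\ref{le:frobenius}
gives $a_x(\tilde u)\in\langle x\rangle$. We may therefore write
\[ p^{m-1}a_x(\tilde u)=\chi(u)\,s,\qquad\chi(u)\in\bF_p. \]
The left hand side is independent of the lift by~\eqref{eq:lift}, so
$\chi\colon B\to\bF_p$ is a homomorphism.

Choose $g\in G$ with $b(s,\bar g)\ne0$. This element has order $p$.
By~\eqref{eq:betag} and Proposition~\ref{pr:adjoint},
\[ b_H(u,\lambda_x(g))=\chi(u)\,b(s,\bar g)\qquad(u\in B). \]
If $\chi$ were non-zero, an inverse image of $\lambda_x(g)$ in $H$ would
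have exactly $p$ conjugates. So $\chi=0$.

Now fix $u$. We have shown that for each $x$ of order $p^m$ there is an
integer $w_x$ with $a_x(\tilde u)=w_x\cdot px$. By~\eqref{eq:lift}, the
lift
\[ \tilde u\cdot\exp\Bigl(-p\sum_xw_x(x-1)\Bigr), \]
where the sum is over the elements of order $p^m$, has the property
required in $(*_{m-1})$.

By $(*_0)$, each $u\in B$ has a lift $\tilde u=\sum_y\tilde u_yy$ with
$d\tilde u=\ell(u)\otimes\tilde u$. Comparing coefficients gives
$\tilde u_y\cdot(y-\ell(u))=0$ in $A$ for every $y$. So $\tilde u_y$ is
divisible by $p$ unless $y=\ell(u)$. Hence $u=\ell(u)\in A$, and $B=A$.
The equality $b_H=b$ now follows from~\eqref{eq:betag}
and~\eqref{eq:betaH}.
\end{proof}

\section{Power maps}\label{se:power}

Fix a homomorphism $r\colon V(\bF_pZ)\to Z$ as in Lemma~\ref{le:r}.

\begin{prop}\label{pr:psi}
The map $\psi=r\circ\zeta\colon Z(H)\to Z$ is an isomorphism, and its
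restriction to $H'$ is $\theta$.
\end{prop}

\begin{proof}
Let $I$ be the augmentation ideal of $\bF_pZ$. By Lemma~\ref{le:r}\,(ii)
with $i=1$, the class of $r(w)$ in $Z/Z^p$ corresponds to the class of
$w-1$ under the usual isomorphism $Z/Z^p\cong I/I^2$. By
Lemma~\ref{le:standard}, $\zeta(Z(H))$ is a group basis of $\bF_pZ$. So
$\psi$ is a homomorphism which maps onto $Z/Z^p$, and hence onto $Z$. It
is bijective because $|Z(H)|=|Z|$. The second statement follows from
Theorem~\ref{th:theta} and Lemma~\ref{le:r}\,(i).
\end{proof}

For $i\ge1$, define
\[ \alpha_i\colon A[p^i]\to Z/Z^{p^i},\qquad
\alpha_i(\bar g)=g^{p^i}Z^{p^i}. \]
This is a homomorphism, since $p$ is odd and $[g,h]^{p^i}=1$ whenever
$\bar g\in A[p^i]$.

\begin{lemma}\label{le:power}
Let $u\in H$ with $u^{p^i}\in Z(H)$, and write
$\bar u=\sum_{a\in A[p^i]}\bar u_aa$ using Lemma~\ref{le:layers}. Then the
image of $\zeta(u^{p^i})$ in $\bF_p[Z/Z^{p^i}]$ is
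$\sum_a\bar u_a\,\alpha_i(a)$.
\end{lemma}

\begin{proof}
Write $u=\sum_gu_gg$ with $u_g\in\bF_p$. Then
$u^{p^i}\equiv\sum_gu_gg^{p^i}$ modulo $[\bF_pG,\bF_pG]$. Applying $\zeta$
leaves exactly the terms with $\bar g\in A[p^i]$.
\end{proof}

\begin{theorem}\label{th:iso}
Under the hypothesis of either part {\rm(iii)} or part {\rm(iv)} of
Theorem~\ref{th:main}, we have $G\cong H$.
\end{theorem}

\begin{proof}
In case (iii), let $f\colon B\to A$ be the identity map, using
Theorem~\ref{th:rigid}. In case (iv), let $f$ be as in
Theorem~\ref{th:isoclinic}. In both cases $f$ carries $b_H$ to $b$. We
claim that if $u\in H$ has order $p^i>1$ modulo $Z(H)$, then
\begin{equation}\label{eq:claim}
\psi(u^{p^i})Z^{p^i}=\alpha_i(f(\bar u)).
\end{equation}

In case (iii), we have $\bar u=\bar g$ for some $g\in G$. By
Lemma~\ref{le:power}, the unit $\zeta(u^{p^i})g^{-p^i}$ has trivial image
in $\bF_p[Z/Z^{p^i}]$. By Lemma~\ref{le:r}\,(ii), $r$ sends it into
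$Z^{p^i}$. This is~\eqref{eq:claim}.

In case (iv), we have $i\le e$, since $A$ and $C$ have the same exponent.
The hypothesis says that $\alpha_i$ is trivial on $A[p^{i-1}]$; for $i=1$
this is automatic. In particular the image of $\alpha_i$ is elementary
abelian. So Lemmas~\ref{le:power} and~\ref{le:r}\,(ii) give
\[ \psi(u^{p^i})Z^{p^i}=\prod_{a\in A[p^i]}\alpha_i(a)^{\bar u_a}. \]
By Lemma~\ref{le:tangent}, applied to $A[p^i]$, the right hand side is
$\alpha_i(\ell(\bar u))$. By the congruence in
Theorem~\ref{th:isoclinic}, this equals $\alpha_i(f(\bar u))$. This proves
the claim.

Choose $u_1,\dots,u_s\in H$ whose images form a basis of $B$, with orders
$p^{n_1},\dots,p^{n_s}$. Choose $g_j\in G$ with $\bar g_j=f(\bar u_j)$.
By~\eqref{eq:claim}, after multiplying each $g_j$ by an element of $Z$ we
have
\[ g_j^{p^{n_j}}=\psi(u_j^{p^{n_j}}). \]
By Proposition~\ref{pr:psi} we also have $[g_j,g_t]=\psi([u_j,u_t])$. Now
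$H$ is generated by the central subgroup $Z(H)$ and the $u_j$, and the
values of these powers and commutators give defining relations over
$Z(H)$. So $\psi$ extends to a homomorphism $H\to G$ sending $u_j$ to
$g_j$. It is surjective, and $|H|=|G|$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
In the general case, what is missing is~\eqref{eq:claim}. The maps
$\alpha_i$ need not be injective, and $\ell$ does not commute with
arbitrary surjections. We do not know whether $f$ and $\psi$ can always be
chosen so that~\eqref{eq:claim} holds.
\end{remark}

\begin{remark}
Apart from the convergence of the exponential, there are two main
obstacles for $p=2$. A class sum of length two need not lie in $I(E)^2$,
as was required in Theorem~\ref{th:theta}. Also, the automorphism $\sigma$
in Theorem~\ref{th:isoclinic} need not have a square root.
\end{remark}

\section{Examples}

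\begin{eg}\label{eg:baer}
Let $A$ and $C$ be finite abelian $p$-groups, and let
$b\colon A\times A\to C$ be an alternating map with trivial radical whose
values generate $C$. Define a product on $A\times C$ by
\[ (a,c)(a',c')=(a+a',\,c+c'+\tfrac12b(a,a')). \]
This gives a group with centre $C$ and commutator map $b$, in which
$(a,c)^{p^j}=(p^ja,p^jc)$. A central $p^j$th power is therefore the
$p^j$th power of a central element, and Theorem~\ref{th:main}\,(iv)
applies. So every isoclinism class of $p$-groups of class two contains a
group which is determined by its group algebra over $\bF_p$.

The same property of powers holds in the group $UT_3(R)$ of upper
unitriangular $3\times3$ matrices over any finite ring $R$ of $p$-power
order. So these groups are also determined.
\end{eg}

\begin{eg}
Let $n\ge2$, and let $t\in\bZ/p^n$ with $t\not\equiv0,1$ modulo $p$. In
Example~\ref{eg:baer}, take $A=(\bZ/p^n)^8$ and $C=(\bZ/p^n)^2$. Let $b$
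be the orthogonal sum of four hyperbolic planes, on whose bases it takes
the values
\[ (1,0),\quad(0,1),\quad(1,1),\quad(1,t). \]
Call the resulting group $G_t$. The quotient $G_t/(G_t')^p$ depends only
on $t$ modulo $p$, so it does not distinguish $G_t$ from $G_{t+p}$.

Composing $b$ with the linear form $(X,Y)$ on $C$ gives an alternating
form with Pfaffian $\pm XY(X+Y)(X+tY)$. An isoclinism changes this
polynomial by a unit and a linear substitution. Its four linear factors
are distinct modulo $p$, so by Hensel's lemma they are unique up to units.
Their cross ratio is therefore an isoclinism invariant, up to reordering.
By Theorem~\ref{th:main}\,(i), an isomorphism $\bF_pG_t\cong\bF_pG_{t'}$
forces
\[ t'\in\Bigl\{t,\ \frac1t,\ 1-t,\ \frac1{1-t},\ \frac t{t-1},\
\frac{t-1}t\Bigr\}\subseteq\bZ/p^n. \]
\end{eg}

\begin{eg}
Let $R$ be a finite commutative local ring whose residue field has order
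$p^s$ with $s\ge2$. The commutators of a fixed non-central element of
$UT_3(R)$ form a non-zero ideal of $R$, which has order at least $p^s$. So
there is no class of length $p$. This property is invariant under
isoclinism. Hence Theorem~\ref{th:main}\,(iii) applies to every finite
$p$-group isoclinic to $UT_3(R)$, whatever its centre and its power maps.

The same holds for every finite $p$-group isoclinic to the relatively free
group of class two, exponent $p^n$ and rank $s\ge3$, whose non-central
classes have length at least $p^{s-1}$.
\end{eg}

\end{document}
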